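\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal M}
\newcommand{\CP}{\mathcal P}
\newcommand{\CF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\err}{err}

\title{Short proofs of definable regularity lemmas for NIP hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of the regularity lemmas of Chernikov and
Starchenko for NIP, stable and distal hypergraphs, with definable parts and
polynomial bounds. The only combinatorial result we quote is the
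Sauer--Shelah lemma. One clause of their distal statement relies on a
disjointness property of cells that their argument does not establish. We
obtain that clause when the property holds, and two weaker forms of it in
general.
\end{abstract}

\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma divides the vertices of a finite graph into
boundedly many parts, most pairs of which look random. In general the number
of parts is a tower function of the error. For restricted classes of graphs
it is polynomial, and the conclusion is stronger. Most densities are close to
$0$ or $1$ when the VC-dimension is bounded \cite{AFN,LS}, all of them are
when the graph is stable \cite{MS}, and most pairs are complete or empty when
it is semialgebraic or distal \cite{FPS16,CS18}.

Chernikov and Starchenko \cite[Theorem 1.2]{CS} brought these three phenomena
together for definable hypergraphs and Keisler measures. The purpose of this
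note is to give a short route to their theorem. In the following summary, a
\emph{box} is a set $A_1\times\dots\times A_k$ with $A_i\in\CP_i$, and a set
is \emph{homogeneous} if it is contained in $E$ or disjoint from $E$.

\begin{thm}\label{thm:main}
Let $\CM$ be an NIP structure, $k\ge2$, $V_i=M^{|x_i|}$, and let
$E\subseteq V_1\times\dots\times V_k$ be defined by an instance of
$\theta(x_1,\dots,x_k;w)$. There is $c=c(\theta)$ with the following
property. Let $0<\eps\le\frac12$, let $\mu_i$ be generically stable measures
on $V_i$, and let $\mu=\mu_1\otimes\dots\otimes\mu_k$. In each of the cases
below there are partitions $\CP_i$ of $V_i$ into at most $(1/\eps)^c$
definable sets, and a set $\Sigma$ of boxes of total measure at most $\eps$,
as described.
\begin{enumerate}
\item (Corollary \ref{cor:nip}) For every box $X\notin\Sigma$ there is
$\sigma\in\{0,1\}$ with
\[ |\mu(E\cap X)-\sigma\mu(X)|<\eps\mu(X). \]
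The parts are instances of an $E$-formula determined by $E$ and $\eps$.
\item (Corollary \ref{cor:stable}) If $\CM$ is stable, then all Keisler
measures are generically stable, and (1) holds with $\Sigma=\emptyset$.
\item (Theorem \ref{thm:distal}) If $\CM$ is distal, then every box outside
$\Sigma$ is homogeneous. There are formulas $\psi_i$ depending only on
$\theta$ such that the parts have the form
$C_{i,j}\setminus\bigcup_{l<j}C_{i,l}$ for instances $C_{i,j}$ of $\psi_i$,
and for a box outside $\Sigma$ even the product of the corresponding sets
$C_{i,j}$ is homogeneous. If $\CM$ has disjoint cells (Definition
\ref{def:distal}), the parts are themselves instances of $\psi_i$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 1.2]{CS} with one exception. Clause (3b) there asserts
that the parts are instances of $\psi_i$ in every distal structure. Its proof
selects a partition from a family of cells that is only known to be a cover.
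We do not know how to justify that step, and \emph{we do not prove clause
(3b) without the disjointness assumption}. Section \ref{sec:disjoint}
explains the difficulty, and shows that in every distal structure the
dependence on $\eps$ can be reduced to an iterated logarithm.

In Section \ref{sec:prod} we bound the error of approximating a relation by
boxes in terms of the errors of approximating its one-dimensional fibers.
After this, parts (1) and (2) are questions about one family of sets and one
measure, and both are answered by splitting along any fiber that is badly
approximated. In the NIP case (Section \ref{sec:nip}) the process stops
because the entropy grows linearly while the number of parts grows
polynomially. In the stable case (Section \ref{sec:stable}) the unfinished
parts are polynomially many and exponentially small. The distal case (Section
\ref{sec:distal}) takes one random sample for each coordinate. We also
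recover the local results \cite[Theorems 3.3 and 4.13]{CS}. Their exponents
$4(k-1)d^2$ and $d+1$ become $2d$ and $d-1$, up to logarithmic factors (see
Remark \ref{rem:vc} on the meaning of the first $d$).

\subsubsection*{Related work}
The proof of (1) in \cite{CS} uses the $\eps$-net theorem for symmetric
differences of fibers, and constructs the partitions by induction on $k$. The
simplest earlier argument we know is that of Fox, Pach and Suk \cite{FPS19}.
It treats finite hypergraphs, does not address definability, and rests on
Haussler's packing lemma. We keep their device of changing one coordinate at
a time \cite[Lemma 2.3]{FPS19}, a form of the Efron--Stein inequality
\cite{ES}. The packing lemma and the clustering of vertices are replaced by
the few lines of Lemma \ref{lem:entropy}, which give definable parts directly.
Entropy increments were used for regularity by Tao \cite{Tao}, and comparing
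entropy with the Sauer--Shelah bound is familiar in learning theory
\cite{HKS}. Partitions approximating a whole VC-class were studied in
\cite{AN}.

The stable hypergraph lemmas of \cite{CS,AFP} use the excellent sets of
Malliaris and Shelah \cite{MS}. Their simpler good sets are known to suffice
for graphs (see \cite[Lemma 3.3]{CoT}), and \cite{ChT} has a qualitative
analogue for hypergraphs. Here this follows for all $k$ from the inequality
already used for (1). Our count of the parts is Bhaskar's \cite{Bh}. For
graphs, \cite{CJ} has a bound with fewer logarithms.

For (3), \cite{CS} invokes \cite{CS18}, where regularity is reached through a
cutting lemma, a strong Erd\H os--Hajnal theorem, its density and hypergraph
versions, and an iteration. Simon \cite{Si} shortened part of this using
ultraproducts of smooth measures, and Tong \cite{To} has a higher arity
generalization. We pass directly from cuttings to regularity, in the spirit
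of the semialgebraic case \cite{FPS16}, and obtain the cuttings by Clarkson's
sampling argument \cite{Cl}.

\subsubsection*{Notation}
We write $[k]=\{1,\dots,k\}$, take logarithms to base $2$, and always assume
$0<\eps,\delta\le\frac12$. For an integer $d\ge1$, let $n(d,\delta)$ be the
least integer $n\ge d$ such that
\begin{equation}\label{eq:n}
(n+2)^{2d}\,2^{-\delta(n-d)}\le\delta .
\end{equation}
Then $n(d,\delta)=O_d(\delta^{-1}\log\delta^{-1})$. This number governs all
three cases. We will also use $1-\delta\le2^{-\delta}$.

\section{Product measures and boxes}\label{sec:prod}

\subsection{Fibers and measures}
Let $V=V_1\times\dots\times V_k$ and $V_{-i}=\prod_{j\ne i}V_j$. Given
$S\subseteq V$, fixing $b\in V_{-i}$ gives an \emph{$i$-fiber}
$S_b\subseteq V_i$, and fixing $a\in V_i$ gives an \emph{$i$-slice}
$S^a\subseteq V_{-i}$. For a relation $R\subseteq V$, the
\emph{$R$-definable} subsets of $V_i$ are the Boolean combinations of its
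$i$-fibers.

By a \emph{measure} we mean a finitely additive probability measure on a
Boolean algebra of sets. The algebra is always assumed to contain the fibers
or families under discussion.

\begin{defn}
An \emph{$\eta$-approximation} of a measure $\mu$ on a family $\CF$ is a
finitely supported probability measure $\nu$ with $|\mu(F)-\nu(F)|\le\eta$
for all $F\in\CF$. If one exists for every $\eta>0$, then $\mu$ is
\emph{finitely approximated on $\CF$}. A measure on $V_i$ is \emph{finitely
approximated on $R$} if, for each $m$, it is finitely approximated on the
family of Boolean combinations of at most $m$ of the $i$-fibers of $R$.
\end{defn}

\subsection{Products of finitely approximated measures}
Fix measures $\mu_i$ on $V_i$. Their product is the iterated integral
\[ \mu(S)=\int\dots\int\mathbf 1_S\,d\mu_1\dots d\mu_k , \]
where each integrand is required to be a uniform limit of simple functions.
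The following standard observation (compare \cite[Proposition 2.13]{CS})
lets us compute with finite sums.

\begin{lem}\label{lem:transfer}
Suppose that each $\mu_i$ is finitely approximated on the $i$-fibers of $S$.
Then $\mu(S)$ is defined. If $\nu_i$ is an $\eta$-approximation of $\mu_i$ on
these fibers, then $|\mu(S)-(\nu_1\times\dots\times\nu_k)(S)|\le k\eta$.
\end{lem}

\begin{proof}
This is trivial for $k=1$. For $k>1$, let $\mu'$ and $\nu'$ be the products
of the first $k-1$ factors. By induction, $a\mapsto\mu'(S^a)$ is defined on
$V_k$ and is everywhere within $(k-1)\eta$ of the simple function
$\nu'(S^a)=\sum_b\nu'(b)\mathbf 1_{S_b}(a)$. It is therefore integrable, as
$\eta$ can be arbitrarily small. The simple function has integral
$\sum_b\nu'(b)\mu_k(S_b)$, which is within $\eta$ of $(\nu'\times\nu_k)(S)$.
\end{proof}

In particular, if each $\mu_i$ is finitely approximated on $R$, then $\mu$ is
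a measure on the algebra generated by $R$ and the products of $R$-definable
sets.

\subsection{Approximation by boxes}
For measurable sets $S,A$ and a finite family $\CP$ of disjoint measurable
sets, in any space with a measure $\mu$, put
\[ \err(S,A)=\min\{\mu(A\cap S),\mu(A\setminus S)\},\qquad
   \err(S,\CP)=\sum_{A\in\CP}\err(S,A). \]
When $\CP$ is a partition, $\err(S,\CP)$ is the least value of
$\mu(S\triangle S')$ over unions $S'$ of parts.

\begin{prop}\label{prop:boxes}
Let each $\mu_i$ be finitely approximated on $R$. Let $\CP_i$ be a finite
family of disjoint $R$-definable subsets of $V_i$ with union $U_i$, and let
$\CP$ be the resulting family of boxes. Then
\[ \err(R,\CP)\le2\sum_{i=1}^k\Big(\sup_{b\in V_{-i}}\err(R_b,\CP_i)\Big)
   \prod_{j\ne i}\mu_j(U_j). \]
\end{prop}

\begin{proof}
The sets $U_i$, $A\cap R_b$ and $A\setminus R_b$, for $A\in\CP_i$ and
$b\in V_{-i}$, are Boolean combinations of boundedly many fibers. Replacing
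each $\mu_i$ by an $\eta$-approximation on these sets changes both sides by
$O(\eta)$, by Lemma \ref{lem:transfer}. So we may assume that the $\mu_i$
are finitely supported. Write $\mu_{-i}=\prod_{j\neq i}\mu_j$.

Fix a box $X=A_1\times\dots\times A_k$ of positive measure, and choose $x,y$
independently from $\mu$ conditioned on $X$. Say that $R$ \emph{separates}
two points if it contains exactly one of them. Since
\[ \min\{p,1-p\}\le2p(1-p)\le2\min\{p,1-p\}\qquad(0\le p\le1), \]
$R$ separates $x$ and $y$ with probability at least $\err(R,X)/\mu(X)$. When
it does, it also separates $z^{i-1}$ and $z^i$ for some $i\in[k]$, where
$z^i=(y_1,\dots,y_i,x_{i+1},\dots,x_k)$. These two points have the same
projection $b\in X_{-i}$. Given $b$, they are separated with probability at
most $2\err(R_b,A_i)/\mu_i(A_i)$. Hence
\[ \err(R,X)\le2\sum_{i=1}^k\ \sum_{b\in X_{-i}}\mu_{-i}(b)\err(R_b,A_i). \]
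This also holds when $\mu(X)=0$. Now sum over $X\in\CP$.
\end{proof}

\section{Definable regularity for hypergraphs of bounded VC-dimension}
\label{sec:nip}

\subsection{The local regularity lemma}
The \emph{VC-dimension} of a family of sets is the supremum of the sizes of
the finite sets on which it induces all subsets.

\begin{fact}[Sauer--Shelah \cite{Sa,Sh}]\label{fact:ss}
A family of VC-dimension at most $d$ induces at most
$\sum_{j\le d}\binom nj\le(n+1)^d$ subsets on any set of size $n$.
\end{fact}

Thus, if the family of $i$-slices of $R$ has VC-dimension at most $d$, then
any $n$ of the $i$-fibers cut $V_i$ into at most $(n+1)^d$ atoms.

\begin{lem}\label{lem:entropy}
Let $\mu$ be a measure on a set $W$, and let $n=n(d,\delta)$. Let $\CF$ be a
family of subsets of $W$, any $n$ of which cut $W$ into at most $(n+1)^d$
atoms. Then there are fewer than $n$ members of $\CF$ whose atoms form a
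partition $\CP$ with $\err(F,\CP)\le\delta$ for all $F\in\CF$.
\end{lem}

\begin{proof}
Start with $\CP=\{W\}$. While some $F\in\CF$ has $\err(F,\CP)>\delta$, split
every part by $F$. Consider the entropy
$H(\CP)=-\sum_{A\in\CP}\mu(A)\log\mu(A)\le\log|\CP|$. Splitting one part into
pieces of measures $a\le a'$ increases it by
\[ a\log\frac{a+a'}{a}+a'\log\frac{a+a'}{a'}\ge a , \]
where terms with coefficient $0$ are omitted. So each step increases $H$ by
at least $\err(F,\CP)>\delta$. After $n$ steps we would have
$2^{\delta n}<|\CP|\le(n+1)^d$, contrary to \eqref{eq:n}.
\end{proof}

\begin{defn}
Partitions $\CP_i$ of $V_i$, $i\in[k]$, are \emph{$\eps$-regular with
$0$-$1$ densities} for $R$ if the set $\Sigma$ of boxes $X$ with
$\err(R,X)\ge\eps\mu(X)$ has total measure at most $\eps$.
\end{defn}

\begin{thm}\label{thm:nip}
Let each $\mu_i$ be finitely approximated on $R$. Then there are finite
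partitions $\CP_i$ into $R$-definable sets which are $\eps$-regular with
$0$-$1$ densities.

If for each $i$ the family of $i$-slices of $R$ has VC-dimension at most $d$,
where $d\ge1$, then $\CP_i$ can be taken to be the set of atoms of fewer than
$n(d,\eps^2/2k)$ fibers. In particular,
$|\CP_i|=O_{k,d}\big((\eps^{-2}\log\eps^{-1})^d\big)$.
\end{thm}

\begin{proof}
Put $\delta=\eps^2/2k$. Choose $\CP_i$ so that $\err(F,\CP_i)\le\delta$ for
every $i$-fiber $F$. Under the VC assumption, this is Lemma
\ref{lem:entropy}. Without it, take a $\delta$-approximation of $\mu_i$ on
the symmetric differences of $i$-fibers, select one fiber for each trace on
its support, and take the atoms of the selected fibers. This works because
two fibers with the same trace differ by a set of measure at most $\delta$.
Now Proposition \ref{prop:boxes} gives
\[ \eps\sum_{X\in\Sigma}\mu(X)\le\err(R,\CP)\le2k\delta=\eps^2 . \qedhere \]
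\end{proof}

The partition $\CP_i$ depends only on $\mu_i$ and the family of $i$-fibers.
So for a symmetric relation and equal measures one partition serves in all
coordinates, as in \cite[Theorem 3.5]{CS}.

\begin{rem}\label{rem:vc}
In \cite[Definition 2.3]{CS} the bound $d$ is placed on the fibers, but the
atom counts in that paper use it for the slices, as we do and as
\cite{FPS19} does. The two conditions agree for $k=2$. In general, by VC
duality, a bound $d$ for the fibers gives a bound $2^{d+1}$ for the slices.

The exponent $4(k-1)d^2$ does require the reading with slices. Take
$V_1=[0,1]^m$, $V_2=[m]$ and $V_3=[m]\times[0,1]$ with uniform measures, and
let $R(x,j,(j',t))$ mean $j=j'$ and $x_j<t$. In each direction the fibers
induce at most $ms+1$ subsets on $s$ points, so their VC-dimension is
$O(\log m)$. Regular partitions give a union of boxes $S$ with
$\mu(R\triangle S)\le2\eps$. For at least half of all $x$, the slices $R^x$
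and $S^x$ are then within $4\eps$. Two such points in the same part satisfy
$\|x-x'\|_1\le8m^2\eps$, so $|\CP_1|\ge\frac12(8m^2\eps)^{-m}$.
\end{rem}

\subsection{Hypergraphs definable in NIP structures}
We use the definitions of \cite[Section 3.3]{CS}. A structure is \emph{NIP}
if the instances of each formula form a family of finite VC-dimension. A
\emph{Keisler measure} is a measure on the definable subsets of some $M^r$.
In an NIP structure it is \emph{generically stable} if it is finitely
approximated on every definable family, and the product $\otimes$ of such
measures is the iterated integral above (see also \cite{HPS}). An
\emph{$E$-formula} is a Boolean combination of instances of $E$. As usual,
finitely many formulas can be merged into one, with additional parameters
selecting among them.

\begin{cor}\label{cor:nip}
Theorem \ref{thm:main}(1) holds.
\end{cor}

\begin{proof}
The VC-dimension of the slices of $E$ is bounded in terms of $\theta$, so
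Theorem \ref{thm:nip} applies. As $\eps\le\frac12$, its bound is at most
$(1/\eps)^c$ for some $c=c(\theta)$. Each part is a Boolean combination of a
number of fibers bounded in terms of $\theta$ and $\eps$. There are finitely
many shapes of such combinations, and we merge them into one formula.
\end{proof}

\section{Stable and distal cases}

\subsection{Stable hypergraphs}\label{sec:stable}
Let $\CF$ be a family of subsets of a set $W$, and let $\mu$ be any measure
on $W$.

\begin{defn}
A set $A\subseteq W$ has \emph{rank} at least $0$ if it is nonempty. It has
rank at least $r+1$ if, for some $F\in\CF$, both $A\cap F$ and $A\setminus F$
have rank at least $r$. The family $\CF$ is \emph{$d$-stable} if $W$ has rank
less than $d$. A measurable set $A$ is \emph{$\delta$-good} if $\mu(A)>0$ and
$\err(F,A)\le\delta\mu(A)$ for all $F\in\CF$.
\end{defn}

So $d$-stability is the usual exclusion of binary trees of height $d$. A
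structure is \emph{stable} if each definable family is $d$-stable for some
$d$.

\begin{lem}\label{lem:good}
Let $\CF$ be $d$-stable, $n=n(d,\delta)$ and $N=(n+1)^{d-1}$. Then $W$ has a
partition into at most $N$ sets which are $2\delta$-good, each a Boolean
combination of at most $nN$ members of $\CF$.
\end{lem}

\begin{proof}
Start with $\{W\}$ and perform $n$ rounds. In each round, split every part
that is not $\delta$-good by a member of $\CF$ witnessing this. Each piece
has between $\delta$ and $1-\delta$ times the measure of its parent.

In $m$ rounds, a set of rank at most $r$ produces at most $(m+1)^r$ parts.
This follows by induction on $m$: if the set is split, one of its pieces has
rank at most $r-1$, and $m^r+m^{r-1}\le(m+1)^r$. So we end with at most $N$
parts.

A final part that is not $\delta$-good results from $n$ splittings. Its
measure is thus at most $(1-\delta)^n\le\delta/N^2$, by \eqref{eq:n}. The
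union $Z$ of these parts has measure at most $\delta/N$. A part $G$ of
largest measure has $\mu(G)\ge1/N$, so it is $\delta$-good. Merge $Z$ into
$G$. For all $F\in\CF$ we have
$\err(F,G\cup Z)\le\err(F,G)+\mu(Z)\le2\delta\mu(G)$.
\end{proof}

To form products we need finite approximations. We get them by applying the
classical argument for definability of types
\cite[Chapter 1, Lemma 2.2]{Pi} to a good set.

\begin{lem}\label{lem:fa}
If $\CF$ is $d$-stable, then for every $m$ the measure $\mu$ is finitely
approximated on the Boolean combinations of at most $m$ members of $\CF$.
\end{lem}

\begin{proof}
We find an $(m2^d/t)$-approximation for each integer $t\ge2$. Partition $W$
into $2^{-t}$-good sets by Lemma \ref{lem:good}. Since $\mu$ is a convex
combination of its conditionings on the parts, we may assume that $W$ itself
is $2^{-t}$-good. Call a member of $\CF$, or the complement of one,
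\emph{small} if its measure is at most $2^{-t}$.

Choose $a_1,\dots,a_t\in W$ in turn. After choosing $a_j$, for every $I$ with
$j\in I\subseteq[j]$ fix a small set $F_I\supseteq\{a_i:i\in I\}$, if there
is one. Choose each point outside all the sets fixed so far. This is possible
because there are fewer than $2^t$ of them.

Suppose that a small set contains $a_{i_1},\dots,a_{i_r}$, where
$i_1<\dots<i_r$. Then $a_{i_j}\in F_{\{i_1,\dots,i_l\}}$ exactly when
$j\le l$. If $r\ge2^d$, repeated bisection of this sequence shows that $W$
has rank at least $d$. Hence $r<2^d$, and the average $\nu$ of the point
masses at $a_1,\dots,a_t$ gives every small set measure less than $2^d/t$.

A Boolean combination of $m$ members of $\CF$, or else its complement, lies
in a union of $m$ small sets. Both $\mu$ and $\nu$ give this union measure at
most $m2^d/t$.
\end{proof}

\begin{thm}\label{thm:stable}
Suppose that for each $i$ the family of $i$-fibers of $R$ is $d$-stable, and
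let the $\mu_i$ be arbitrary measures. Then there are partitions $\CP_i$ into
$O_{k,d}\big((\eps^{-1}\log\eps^{-1})^{d-1}\big)$ sets, all $R$-definable,
such that $\err(R,X)<\eps\mu(X)$ for every box $X$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:fa}, each $\mu_i$ is finitely approximated on $R$. Take
$\CP_i$ from Lemma \ref{lem:good} with $\delta=\eps/5k$. For a box
$X=A_1\times\dots\times A_k$, Proposition \ref{prop:boxes} applied to the
one-element families $\{A_i\}$ gives
$\err(R,X)\le4k\delta\mu(X)<\eps\mu(X)$.
\end{proof}

\begin{cor}\label{cor:stable}
Theorem \ref{thm:main}(2) holds.
\end{cor}

\begin{proof}
Generic stability is Lemma \ref{lem:fa}, and the partitions come from Theorem
\ref{thm:stable}. Lemma \ref{lem:good} bounds the number of fibers used in
each part, so we conclude as in Corollary \ref{cor:nip}.
\end{proof}

\subsection{Distal hypergraphs}\label{sec:distal}
A set $F$ \emph{crosses} a set $C$ if $C\cap F$ and $C\setminus F$ are both
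nonempty. Like \cite{CS}, we take the characterization of distality from
\cite{ChSi} as the definition. We may assume $|M|\ge2$.

\begin{defn}\label{def:distal}
An NIP structure $\CM$ is \emph{distal} if every formula $\varphi(x,y)$ has a
\emph{cell formula} $\psi(x,y_1,\dots,y_t)$ in the following sense. For each
finite $B\subseteq M^{|y|}$ with $|B|\ge2$, there is a cover of $M^{|x|}$ by
sets $\psi(M,c)$ with $c\in B^t$, none of them crossed by any $\varphi(M,b)$
with $b\in B$. We say that $\CM$ \emph{has disjoint cells} if the cell
formulas can be chosen so that these covers can be taken to be partitions.
\end{defn}

For example, real closed fields have disjoint cells, by cylindrical
decomposition. When $\CM$ has disjoint cells, we always use cell formulas
that witness this. The next lemma is a form of the cutting lemma
\cite[Claim 3.5]{CS18}.

\begin{lem}\label{lem:cut}
Let $\varphi,\psi,t$ be as above, let $n=n(t,\delta)$, and let $b$ be a
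random element of $M^{|y|}$ with finitely many values. Then $M^{|x|}$ is
covered by at most $(n+2)^t$ instances of $\psi$, each of which is crossed by
$\varphi(M,b)$ with probability at most $\delta$. If $\CM$ has disjoint
cells, this cover can be taken to be a partition.
\end{lem}

\begin{proof}
Let $b_1,\dots,b_n$ be independent copies of $b$, and let
$b_{n+1}\ne b_{n+2}$ be fixed. Call $J\in[n+2]^t$ \emph{bad} if the set
$\psi(M,b_J)$ has crossing probability greater than $\delta$ but is crossed
by no $\varphi(M,b_j)$. At least $n-t$ of the copies are independent of
$b_J$, so $J$ is bad with probability at most $(1-\delta)^{n-t}$. By
\eqref{eq:n}, in some outcome no $J$ is bad. Take the cover given by
distality for $B=\{b_1,\dots,b_{n+2}\}$ in that outcome.
\end{proof}

\begin{thm}\label{thm:distal}
Theorem \ref{thm:main}(3) holds.
\end{thm}

\begin{proof}
We will grow a random point into a homogeneous product of cells, one
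coordinate at a time. For $i=1,\dots,k$ in turn, let $\varphi_i$ be the
formula
\[ \forall x_1\dots x_{i-1}\Big(\bigwedge_{j<i}\psi_j(x_j,z_j)\rightarrow
   \big(\theta(x_1,\dots,x_k;w)\leftrightarrow s=s'\big)\Big), \]
with all free variables other than $x_i$ regarded as parameters. Let
$\psi_i(x_i,z_i)$ be a cell formula for $\varphi_i$. These formulas depend
only on $\theta$.

Put $\delta=\eps/4k$, and let $K\le(1/\eps)^{c(\theta)}$ be the largest of
the bounds in Lemma \ref{lem:cut} for $\psi_1,\dots,\psi_k$. Let $\nu_i$ be
an $(\eps/2k)$-approximation of $\mu_i$ on the Boolean combinations of at
most $K$ instances of $\psi_i$. Let $a=(a_1,\dots,a_k)$ be a random point
with distribution $\nu=\nu_1\times\dots\times\nu_k$.

We choose in turn an ordered cover of each $V_i$ by at most $K$ instances of
$\psi_i$. Write $C_i(u)$ for the first member of the $i$th cover containing
$u$, and put
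\[ Q_i=C_1(a_1)\times\dots\times C_i(a_i)\times
   \{a_{i+1}\}\times\dots\times\{a_k\}. \]
Suppose that the first $i-1$ covers have been chosen. For
$\sigma\in\{0,1\}$, let $F^\sigma$ be the set of $u\in V_i$ such that
$\mathbf 1_E$ is constantly $\sigma$ on the set obtained from $Q_{i-1}$ by
replacing the factor $\{a_i\}$ with $\{u\}$. Then $F^\sigma$ is a random
instance of $\varphi_i$ that does not depend on $a_i$. Choose the $i$th cover
by applying Lemma \ref{lem:cut} to $F^\sigma$, with $\sigma$ given by an
independent fair coin. Each member of the cover is crossed by $F^0$ or $F^1$
with probability at most $2\delta$. By independence, so is $C_i(a_i)$.

If $\mathbf 1_E$ is constantly $\sigma$ on $Q_{i-1}$, then $a_i\in F^\sigma$.
Unless $F^\sigma$ crosses $C_i(a_i)$, it follows that
$C_i(a_i)\subseteq F^\sigma$, so $\mathbf 1_E$ is constantly $\sigma$ on
$Q_i$. Since $Q_0$ is a single point, $Q_k$ is homogeneous with probability
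at least $1-2k\delta=1-\eps/2$.

Let $\CP_i$ partition $V_i$ according to the value of $C_i(\cdot)$. With
disjoint cells, this is the cover itself. Let $\Sigma$ consist of the boxes
whose corresponding product of cells is not homogeneous. We have shown that
$\nu(\bigcup\Sigma)\le\eps/2$. The $i$-fibers of $\bigcup\Sigma$ are Boolean
combinations of at most $K$ instances of $\psi_i$, so
$\mu(\bigcup\Sigma)\le\eps$ by Lemma \ref{lem:transfer}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{On the disjointness of cells}\label{sec:disjoint}
The proof of \cite[Theorem 4.16]{CS} observes that every point lies in a cell
isolating its type over a finite set, and then selects a partition into such
cells. For a general cell formula no such selection exists. In
$(\mathbb R,<,0,1)$, take the formula $x<y$, and take as cells the half-open
intervals and rays determined by $B$, intersected with $(-\infty,1)$ or with
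$(0,\infty)$. Over $B=\{-1,2\}$, the only nonempty cells inside the type
$[-1,2)$ are $[-1,1)$ and $(0,2)$.

In this example a better cell formula is available, but we do not know
whether that is so in every distal structure. Theorem \ref{thm:main}(3) gives
formulas independent of $\eps$ if overlaps are allowed. If one insists on
partitions, the following holds with no extra assumption. Put
$\lambda(m)=1+\lfloor\log m\rfloor$, and let $\lambda^\ell$ be the $\ell$th
iterate of $\lambda$.

\begin{prop}
Fix $\ell\ge1$, and let $K\le(1/\eps)^c$ be as in the proof of Theorem
\ref{thm:distal}. The partitions constructed there have refinements, still of
size polynomial in $1/\eps$, in which every part is an intersection of at
most $\lambda^\ell(K)$ instances of a formula depending only on $\theta$ and
$\ell$.
\end{prop}

\begin{proof}
Given $m$ instances of a formula $\varphi$, apply Lemma \ref{lem:cut} to a
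uniformly random one with $\delta=\frac12$, and subtract from each cell the
earlier ones. This gives a partition into at most $L$ instances of a formula
$\chi$, each crossed by at most $m/2$ of the given sets. Here $L$ and $\chi$
depend only on $\varphi$. Repeat inside each part with the sets that cross
it. After $\lambda(m)$ rounds no part is crossed.

Hence any Boolean combination of $m$ instances of $\varphi$ is a disjoint
union of at most $L^{\lambda(m)}$ sets, each an intersection of at most
$\lambda(m)$ instances of $\chi$. The bound $L^{\lambda(m)}$ is polynomial in
$m$. Apply this $\ell$ times in succession to each part of $\CP_i$, starting
with $\varphi=\psi_i$ and $m=K$.
\end{proof}

\end{document}
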